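# Higher-spin quiver varieties without localization: Kirillov–Reshetikhin tensor products and fusion products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zinn-Justin made the Yangian of $\mathfrak{sl}_2$ act on the critical cohomology of a higher-spin quiver with potential, after inverting all equivariant parameters. We remove the localization and treat every simple Lie algebra. We prove that the equivariant critical cohomology is free and that its dual is generated by the vacuum, and we identify every specialization. For $\hbar\ne0$ it is an ordered tensor product of Kirillov–Reshetikhin modules. At the origin it is their Feigin–Loktev fusion product, graded by cohomological degree. We also compute all Betti numbers.

## 1. Results

### 1.1. Setting

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan matrix $(c_{ij})_{i,j\in I}$, where $I=\{1,\dots,\operatorname{rk}\mathfrak g\}$. Let $d_i$ be the coprime positive integers for which $b_{ij}=d_ic_{ij}$ is symmetric. Write $i\sim j$ if $c_{ij}<0$. In that case
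$$|b_{ij}|=\max(d_i,d_j)<d_i+d_j. \tag{1}$$
Fix *framing data* $\nu=((i_k,\ell_k))_{k=1}^w$, with $i_k\in I$ and $\ell_k\ge1$. Put $m_k=\ell_kd_{i_k}$ and $\lambda=\sum_k\ell_k\varpi_{i_k}$.

For $v\in\mathbb N^I$ let $V_i=\mathbb C^{v_i}$ and $G=\prod_i GL(V_i)$. Let $\mathrm{Rep}_v$ be the space of linear maps
$$\epsilon_i:V_i\to V_i,\qquad \xi_{ij}:V_j\to V_i\ \ (i\sim j),\qquad a_k^*:\mathbb C\to V_{i_k},\qquad a_k:V_{i_k}\to\mathbb C .$$
A point is *stable* if the images of the $a_k^*$ generate $V$ under $\epsilon$ and $\xi$. The quotient $X_v=\mathrm{Rep}_v^{st}/G$ is smooth of dimension $2n_v$, where $n_v=\sum_{i<j,\,i\sim j}v_iv_j+\sum_kv_{i_k}$. It carries the function
$$f=\sum_{i<j,\ i\sim j}\operatorname{tr}\,\xi_{ji}\big(\epsilon_i^{|c_{ij}|}\xi_{ij}-\xi_{ij}\epsilon_j^{|c_{ji}|}\big)+\sum_k a_k\epsilon_{i_k}^{\ell_k}a_k^* .$$
The first sum is the potential of Hernandez–Leclerc and Geiss–Leclerc–Schröer; see [VV].

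Let $T=\mathbb C^*\times(\mathbb C^*)^w$. The first factor scales $\epsilon_i,\xi_{ij},a_k,a_k^*$ with weights $b_{ii},b_{ij},-m_k,-m_k$. The second factor acts on the framing lines. Then $f$ is $T$-invariant. Put $R=H_T^*(\mathrm{pt})=\mathbb C[\hbar,z_1,\dots,z_w]$. With the vanishing cycle sheaf normalized as $\varphi_f=(R\Gamma_{\{\operatorname{Re}f\le0\}}\mathbb C)|_{f^{-1}(0)}$, define
$$\mathcal H_v=H_T^*(X_v,\varphi_f),\qquad \mathcal H=\bigoplus_v\mathcal H_v,\qquad \mathcal S=\bigoplus_v\operatorname{Hom}_R(\mathcal H_v,R).$$
The *vacuum* $\Omega\in\mathcal S$ is the generator of the summand $v=0$. For $\mathfrak g=\mathfrak{sl}_2$, the module $\mathcal H$ is the one studied in [YZ], up to a degree shift and the sign of $\hbar$.

The Yangian $Y$ is the $\mathbb C[\hbar]$-algebra with generators $x^\pm_{i,r},h_{i,r}$ ($r\ge0$) and relations
$$[h_{i,r},h_{j,s}]=0,\qquad [h_{i,0},x^\pm_{j,s}]=\pm b_{ij}x^\pm_{j,s},\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},$$
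$$[g_{i,r+1},x^\pm_{j,s}]-[g_{i,r},x^\pm_{j,s+1}]=\pm b_{ij}\hbar\,(g_{i,r}x^\pm_{j,s}+x^\pm_{j,s}g_{i,r})\qquad(g=h\text{ or }x^\pm), \tag{2}$$
$$\operatorname{Sym}_{r_1,\dots,r_n}[x^\pm_{i,r_1},[\cdots[x^\pm_{i,r_n},x^\pm_{j,s}]\cdots]]=0\qquad(i\ne j,\ n=1-c_{ij}). \tag{3}$$
Put $h_i(u)=1+2\hbar\sum_r h_{i,r}u^{-r-1}$ and $x_i^\pm(u)=\sum_r x^\pm_{i,r}u^{-r-1}$. Dual modules are formed with the anti-automorphism that exchanges $x^+_{i,r}$ with $x^-_{i,r}$ and fixes $h_{i,r}$.

For $\hbar\in\mathbb C^*$, the *Kirillov–Reshetikhin (KR) module* $W_{i,\ell}(z)$ is the simple module with highest weight
$$h_j(u)=\Big(\frac{u-z+\ell d_i\hbar}{u-z-\ell d_i\hbar}\Big)^{\delta_{ij}} .$$
Giving $x^\pm_{i,r}$ and $h_{i,r}$ degree $r$ filters any module with a cyclic vector. The associated graded space is a $\mathfrak g[t]$-module. Let $\overline W_{i,\ell}=\operatorname{gr}W_{i,\ell}(0)$, and write $M[c]$ for the pullback of a $\mathfrak g[t]$-module by $t\mapsto t+c$. The *fusion product* [FL] is
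$$\overline W_{i_1,\ell_1}*\cdots*\overline W_{i_w,\ell_w}=\operatorname{gr}\bigotimes_k\overline W_{i_k,\ell_k}[c_k],\qquad c_k\text{ pairwise distinct}.$$

For $\chi=(\hbar,z)\in\mathbb C^{1+w}$ write $\mathcal S(\chi)=\mathcal S\otimes_R\mathbb C_\chi$. Call $\chi$ *generic* if $\hbar\ne0$ and $z_k-z_l\notin\mathbb Z\hbar$ for $k\neq l$.

### 1.2. Statements

**Theorem A.**

1. $H^{\rm odd}(X_v,\varphi_f)=0$, and $\mathcal H$ is a free $R$-module of finite rank.
2. Hecke correspondences define an $R$-linear action of $Y$ on $\mathcal H$, hence on $\mathcal S$.
3. $\mathcal S$ is generated by $\Omega$ over $Y_R=Y\otimes_{\mathbb C[\hbar]}R$. The annihilator of $\Omega$ consists of the elements that kill the highest vector of $\bigotimes_kW_{i_k,\ell_k}(z_k)$ at every generic $\chi$.

**Theorem B.**

1. Let $\hbar\ne0$ and let $z$ be arbitrary. Number the framings so that
$$(z_l-m_l\hbar)-(z_k-m_k\hbar)\notin\mathbb Z_{>0}\hbar\qquad\text{for }k<l,$$
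for instance by decreasing $\operatorname{Re}(z_k/\hbar)-m_k$. Then $\mathcal S(\chi)\cong W_{i_1,\ell_1}(z_1)\otimes\cdots\otimes W_{i_w,\ell_w}(z_w)$.
2. $\mathcal S(0)\cong\overline W_{i_1,\ell_1}*\cdots*\overline W_{i_w,\ell_w}$. The part of degree $r$ and weight $\lambda-\sum v_i\alpha_i$ is $H^{2n_v-2r}(X_v,\varphi_f)^*$.
3. If $\hbar=0$, then $\mathcal S(\chi)\cong\bigotimes_c M_c[c]$, where $M_c$ is the fusion product of the $\overline W_{i_k,\ell_k}$ with $z_k=c$.

For an $I$-tuple of partitions $\mu=(\mu^i)$, with $r,s$ running over parts, put
$$e_\nu(\mu)=\sum_i\sum_{r,s\in\mu^i}\min(r,s)-\sum_{i<j,\ i\sim j}\ \sum_{r\in\mu^i,\,s\in\mu^j}\min(|c_{ji}|r,|c_{ij}|s)-\sum_k\sum_{r\in\mu^{i_k}}\min(r,\ell_k),$$
$$\Phi_\nu=\sum_\mu\frac{q^{e_\nu(\mu)}\prod_i\mathbf x_i^{|\mu^i|}}{\prod_{i,r}(q)_{\operatorname{mult}_r(\mu^i)}},\qquad (q)_n=(1-q)\cdots(1-q^n).$$

**Theorem C.** $\displaystyle\sum_{v,r}\dim H^{2n_v-2r}(X_v,\varphi_f)\,q^{-r}\mathbf x^v=\Phi_\nu/\Phi_\emptyset$.

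### 1.3. Previous results, and what is new

- Yang and Zinn-Justin [YZ] treat $\mathfrak{sl}_2$ over the fraction field of $R$. Following [BZ], they leave freeness open. In that rank-one case, freeness can also be obtained from Shimomura's paving [Sh].
- For simply-laced $\mathfrak g$ with all $\ell_k=1$, the geometry reduces to Nakajima varieties. The results are then due to Nakajima [Nak], Varagnolo [Var], Kodera–Naoi [KN] and Hausel [Hau]. Mozgovoy [Moz] related Hausel's formula to fermionic forms. Kodera and Naoi remark that they know no relation between such forms and quiver varieties for general KR modules.
- Varagnolo and Vasserot [VV] realize single KR modules of all types in critical K-theory and cohomology. They conjecture that the undeformed potential, corresponding to all $\ell_k=1$, gives the standard and costandard modules in K-theory. Naoi [Na2] realizes further simple modules.
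- Cao, Okounkov, Zhou and Zhou [COZZ1, COZZ2] construct stable envelopes and Yangian actions for general symmetric quivers with potential. Their theorems on injectivity, cogeneration by the vacuum and irreducibility concern localized cohomology. Cao [Cao] proves non-localized injectivity for generalized conifolds, with potentials not involving the framing.
- On the algebraic side, fusion products of KR modules are known to be independent of the $c_k$ and to have fermionic characters [AK, DK]. They are graded limits of tensor products [Na1]. We do not use these results.

What is new is the determination of the **non-localized** module, for all types and all spins: its freeness, its presentation, all its fibres and its Betti numbers. In particular, we realize arbitrary fusion products of KR modules on critical cohomology. They occur at the origin, which localization cannot see.

For $\hbar\neq0$, our cyclicity statement overlaps with the cogeneration theorem of [COZZ2]. For $\ell_k=1$, Theorem B(1) is a cohomological counterpart of the conjecture in [VV]. We make no claim in K-theory.

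## 2. Freeness and Betti numbers

All coefficients are complex. For a closed semialgebraic subset $C$ of a variety $M$, put $H^*_C(M)=H^*(M,M\setminus C)$. There is a cap product $H^k_C(M)\otimes H^{BM}_n(M)\to H^{BM}_{n-k}(C)$ satisfying the projection formula. If $M$ is smooth, capping with $[M]$ is an isomorphism [Ful, §19.1].

We omit $v$ when it is fixed. Let $Q=\mathrm{Rep}/\!/G$ be the affine quotient. The map $\pi:X\to Q$ is projective. Define closed subsets of $Q$ by
$$N=\{\text{all }\epsilon_i\text{ are nilpotent}\},\qquad Z=N\cap\{\operatorname{Re}f\le0\}.$$
We use the same letters for their preimages in any space over $Q$.

Let $U_+$ be the space of the arrows $\xi_{ij}$ ($i<j$) and $a_k^*$. Let $U_-$ be the space of the opposite arrows. Then $\dim U_+=n_v$ and $f=\langle u_-,s_\epsilon(u_+)\rangle$, where $s_\epsilon:U_+\to U_-^*$ is linear.

**Lemma 1.** (a) At a critical point of $f$ on $X$ we have $\epsilon_i^{6\ell}=0$, where $\ell=\max_k\ell_k$. Moreover $V$ is spanned by the vectors
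$$\epsilon_{j_n}^{r_n}\xi_{j_nj_{n-1}}\cdots\epsilon_{j_1}^{r_1}\xi_{j_1j_0}\epsilon_{j_0}^{r_0}a_k^*(1),\qquad j_0=i_k,\quad r_0<\ell_k,\quad r_t<|c_{j_tj_{t-1}}|\ \ (t\ge1). \tag{4}$$

(b) The natural maps $H^*_Z(X)\to H^*_{\{\operatorname{Re}f\le0\}}(X)\to H^*(X,\varphi_f)$ are isomorphisms. The same holds $T$-equivariantly.

*Proof.* (a) The critical equations include $\epsilon_i^{|c_{ij}|}\xi_{ij}=\xi_{ij}\epsilon_j^{|c_{ji}|}$ for all $i\sim j$, and $\epsilon_{i_k}^{\ell_k}a_k^*=0$. Using stability and moving loops to the right gives (4). The operator $(\epsilon_i^{6\ell/d_i})_i$ commutes with $\epsilon$ and $\xi$ and kills every $a_k^*$, so it is zero.

(b) Let $\mathbb R_{>0}$ scale $U_-$. This scales $f$ and contracts $Q$ onto its fixed locus $Q^\circ\subset f^{-1}(0)$. The complex $\mathcal F=R\pi_*R\Gamma_{\{\operatorname{Re}f\le0\}}\mathbb C$ is conic for this action.

Let $O$ be $Q$ or $Q\setminus N$. It is the full preimage of $O\cap Q^\circ$ under the contraction. The contraction lemma [KS, Prop. 3.7.5] and proper base change give
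$$H^*_{\{\operatorname{Re}f\le0\}}(\pi^{-1}O)=H^*(O\cap Q^\circ,\mathcal F)=H^*(O\cap f^{-1}(0),\mathcal F)=H^*(\pi^{-1}O,\varphi_f).$$
For $O=Q$ this is the second isomorphism. For $O=Q\setminus N$ the groups vanish by (a), which gives the first. The equivariant case follows from the Leray spectral sequence. ∎

The next lemma is an elementary form of dimensional reduction.

**Lemma 2.** Let $\mathcal U$ be a vector bundle on a variety $M$, let $g$ be a function on $M$, and let $s$ be a section of $\mathcal U^*$. The inclusion
$$\mathcal U|_{\{s=0,\ \operatorname{Re}g\le0\}}\ \subset\ \{u\in\mathcal U:\operatorname{Re}(g+\langle s,u\rangle)\le0\}$$
induces an isomorphism in Borel–Moore homology. The same holds equivariantly.

*Proof.* The complement is a bundle of closed half-spaces over $\{s\ne0\}$, so its Borel–Moore homology vanishes. ∎

Stratification by Jordan type is used in [Hau, Dav]. The Euler class argument below is parallel to the one in [Cao].

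**Lemma 3.** The groups $H^*_{G,Z}(\mathrm{Rep})$ and $H^*_{G,N}(\mathrm{Rep})$ vanish in odd degrees, and the first injects into the second. Moreover
$$\sum_n\dim H^{2n}_{G,Z}(\mathrm{Rep}_v)\,q^n=q^{n_v}\,[\mathbf x^v]\Phi_\nu .$$

*Proof.* Stratify $Z\subset N\subset\mathrm{Rep}$ by the Jordan type $\mu$ of $\epsilon$, with strata $Z_\mu\subset N_\mu$. The stabilizer $G_\mu$ of $\epsilon$ is connected, with reductive quotient $\prod_{i,r}GL_{\operatorname{mult}_r(\mu^i)}$.

By Lemma 2, $Z_\mu$ has the same equivariant Borel–Moore homology as $K_\mu=N_\mu\cap\{s_\epsilon(u_+)=0\}$. Both $K_\mu$ and $N_\mu$ are vector bundles over $G/G_\mu$. Each therefore contributes a copy of the polynomial ring $H^*_{G_\mu}(\mathrm{pt})$, shifted by twice its codimension in $\mathrm{Rep}$. These contributions are even, so the long exact sequences of the stratifications break into short exact sequences.

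On the $\mu$-th graded piece, our map is multiplication by the Euler class of $U_+/\ker s_\epsilon$. The centre of $G$ lies in $G_\mu$ and has no zero weight on $U_+$. Hence this Euler class is nonzero, and the map is injective.

The codimension of $K_\mu$ is $\dim G_\mu+n_v-\dim\ker s_\epsilon$. Here $\dim G_\mu$ is the first sum in $e_\nu(\mu)$. For Jordan blocks of sizes $r$ at $i$ and $s$ at $j$, the equation $\epsilon_i^{|c_{ij}|}\xi=\xi\epsilon_j^{|c_{ji}|}$ has a solution space of dimension $\min(|c_{ji}|r,|c_{ij}|s)$, because one of the two exponents is $1$. The kernel of $\epsilon^{\ell_k}$ on a block of size $r$ has dimension $\min(r,\ell_k)$. So the codimension is $n_v+e_\nu(\mu)$. ∎

We pass to the stable locus by closing up a graph, as for the nonabelian stable envelopes of [COZZ1].

**Lemma 4.** For $C=Z,N,Q$, the restrictions $H^k_{G,C}(\mathrm{Rep})\to H^k_C(X)$ have right inverses that commute with enlarging $C$.

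*Proof.* Let $\mathrm{St}$ be the variety of $I$-tuples of surjections $\mathbb C^n\to V_i$, with $n$ large. Put $M=(\mathrm{Rep}\times\mathrm{St})/G$ and $M^{st}=(\mathrm{Rep}^{st}\times\mathrm{St})/G$. Then $H^k_C(M)=H^k_{G,C}(\mathrm{Rep})$, and $\rho:M^{st}\to X$ induces an isomorphism on $H^k_C$.

Let $\Gamma\subset M\times_QX$ be the closure of the graph of $\rho$. Since $\pi$ is proper, so is $\mathrm{pr}_1:\Gamma\to M$. Define $\sigma(\gamma)\in H^k_C(M)$ by
$$\sigma(\gamma)\cap[M]=\mathrm{pr}_{1*}(\mathrm{pr}_2^*\gamma\cap[\Gamma]).$$
Over $M^{st}$ the variety $\Gamma$ is the graph, so $\sigma(\gamma)$ restricts to $\rho^*\gamma$. ∎

Let $\Lambda_v=H^*_{G\times T}(\mathrm{pt})$. This is the ring of polynomials over $R$ that are symmetric in the Chern roots of each $V_i$.

**Proposition 5.**

(a) $H^*_Z(X)$ is even and injects into $H^*_N(X)$.

(b) $\mathcal H_v$ is free of finite rank, with fibre $H^*_Z(X)$ at the origin.

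(c) $\Lambda_v\to H_T^*(X)$ is surjective, and $\mathcal H_v=H^*_{T,Z}(X)\to H^*_T(X)$ is injective.

*Proof.* Lemmas 3 and 4 give (a). They also show that $H^*_N(X)$ is even and that $H^*_G(\mathrm{pt})$ surjects onto $H^*(X)$. By evenness, the Leray spectral sequences for $H^*_{T,C}(X)$, $C=Z,N,Q$, degenerate. So these modules are free, with fibre $H^*_C(X)$ at the origin. This gives (b) and, by the graded Nakayama lemma, the surjectivity in (c).

The map $H^*_{T,Z}(X)\to H^*_{T,N}(X)$ of free modules is injective on one fibre, hence injective. The set $X\setminus N$ has no $T$-fixed points, so the kernel of $H^*_{T,N}(X)\to H_T^*(X)$ is torsion, hence zero. ∎

**Proof of Theorem C.** Stratify $\mathrm{Rep}_v$ by the dimension $v'$ of the subrepresentation $V'$ generated by the $a_k^*$. Put $v''=v-v'$, and let a superscript $\emptyset$ mean "without framing". The stratum is induced, from the parabolic stabilizer of $V'$, from a vector bundle over $\mathrm{Rep}^{st}_{v'}\times\mathrm{Rep}^\emptyset_{v''}$. Its codimension is
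$$\sum_{(i,j):\,i\sim j}v'_jv''_i+\sum_kv''_{i_k}=n_v-n_{v'}-n^\emptyset_{v''}.$$

On this stratum $f=f'+f''$, and $\epsilon$ is nilpotent exactly when it is nilpotent on $V'$ and on $V/V'$. Apply Lemma 2 to the arrows $U_-''$, once with $g=f'$ and once with $g=0$. Together with the Künneth formula, this shows that the stratum contributes
$$H^*_Z(X_{v'})\otimes H^*_{G'',Z}(\mathrm{Rep}^\emptyset_{v''})$$
to $H^*_{G,Z}(\mathrm{Rep}_v)$, shifted by twice its codimension. All contributions are even, so their Poincaré series add. By Lemma 3, $\Phi_\nu$ equals $\Phi_\emptyset$ times the left side of Theorem C. ∎

## 3. The integral action

We use the usual Hecke correspondences and shuffle formulas; compare [Nak, YZ, VV, COZZ2]. The additional point is to keep track of supports.

Let $P=P_{v,i}$ be the variety of pairs $(V',L)$, where $V'\in X_{v+e_i}$ and $L\subset V'_i$ is a line preserved by $\epsilon_i$ and killed by all other arrows. Put $y=c_1(L)$. There are maps
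$$p_+:P\to X_{v+e_i},\qquad p_-:P\to X_v\times\mathbb A^1,\quad (V',L)\mapsto(V'/L,\ \epsilon_i|_L).$$
The two pullbacks of $f$ agree, and $T$ acts on $\mathbb A^1$ with weight $2d_i\hbar$.

In formulas, $V_i$ also denotes the set of Chern roots of $V_i$, and $V\pm y$ means adding or removing a root. Put
$$\zeta_{ii}(t)=\frac{t-b_{ii}\hbar}{t},\qquad \zeta_{ij}(t)=\operatorname{sgn}(j-i)\,(t-b_{ij}\hbar)\ \ (i\sim j),\qquad \zeta_{ij}=1\text{ otherwise}.$$
In all cases
$$(t+b_{ij}\hbar)\,\zeta_{ij}(t)=(t-b_{ij}\hbar)\,\zeta_{ji}(-t). \tag{5}$$
Set
$$A_i(u|V)=\prod_{k:\,i_k=i}(u-z_k+m_k\hbar)\prod_j\prod_{y\in V_j}\zeta_{ij}(u-y),$$
$$B_i(u|V)=\prod_{k:\,i_k=i}(u-z_k-m_k\hbar)\prod_j\prod_{y\in V_j}\zeta_{ji}(y-u).$$
Define operators on $\bigoplus_v\Lambda_v$, with all expansions taken at $u=\infty$:
$$(F_{i,r}g)(V)=\sum_{y\in V_i}y^rA_i(y|V-y)\,g(V-y),\qquad (E_{i,r}g)(V)=[u^{-1}]\,\frac{u^rg(V+u)}{B_i(u|V)} .$$
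In the second formula $u$ is added to $V_i$. Let $h_i(u)$ act as multiplication by $A_i/B_i$. This series is $1$ modulo $\hbar$, so each $h_{i,r}$ lies in $\Lambda_v$.

**Lemma 6.** The map $p_-$ is a projective bundle with tautological quotient line $L$. The operators $F_{i,r}$ and $E_{i,r}$ descend to $\bigoplus_vH_T^*(X_v)$, where they equal $\pm p_{+*}\,y^rp_-^*$ and $\pm p_{-*}\,y^rp_+^*$ respectively. Moreover
$$F_{i,r}\mathcal H\subset\mathcal H,\qquad E_{i,r}\mathcal H\subset\hbar\mathcal H .$$

*Proof.* Inside the bundle of lines in $V'_i$, the variety $P$ is the zero locus of a transverse section of
$$\operatorname{Hom}\Big(L,\ V'_i/L\oplus\bigoplus_{j\sim i}V'_j\oplus\bigoplus_{k:\,i_k=i}\mathbb C\Big).$$
With the $T$-weights of the arrows included, its Euler class is $\pm A_i(y|V'-y)\prod_{y'\in V'_i-y}(y-y')$. Pushing forward along the bundle of lines gives the formula for $F_{i,r}$.

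Over $(V,c)\in X_v\times\mathbb A^1$, consider
$$\delta=(\epsilon_i-c,\ \xi_{ij},\ a_k^*):\ \mathcal M=V_i\oplus\bigoplus_{j\sim i}V_j\oplus\bigoplus_{k:\,i_k=i}\mathbb C\longrightarrow V_i .$$
It is surjective by stability. Let $\mathcal E$ be its kernel. An extension $V'$ of $V$ by a line $L$ with eigenvalue $c$ is given by a lift $\mathcal M\to V'_i$ of $\delta$, and so, up to isomorphism, by a map $\mathcal E\to L$. It is stable exactly when it does not split, that is, when this map is nonzero. Thus $P$ is the bundle of rank-one quotients of $\mathcal E$. The product of $u-e$ over the Chern roots $e$ of $\mathcal E$ is $\pm B_i(u|V)$. This gives the formula for $E_{i,r}$.

The operator $p_{+*}y^rp_-^*$ preserves the support condition $\operatorname{Re}f\le0$. By Lemma 1(b) it preserves $\mathcal H$.

Finally, $p_+^{-1}(Z)=p_-^{-1}(Z\times0)$. So for $\gamma\in\mathcal H_{v+e_i}$ the class $p_{-*}(y^rp_+^*\gamma)$ has support in $Z\times0$. By the Thom isomorphism for $\iota:X_v\times0\to X_v\times\mathbb A^1$,
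$$p_{-*}(y^rp_+^*\gamma)=\iota_*\gamma'\qquad\text{for a unique }\gamma'\in\mathcal H_v. \tag{6}$$
Forgetting supports gives $E_{i,r}\gamma=\pm2d_i\hbar\,\gamma'$. ∎

**Proof of Theorem A(1),(2).** On $\mathcal H$ put $x^-_{i,r}=F_{i,r}$ and $x^+_{i,r}=E_{i,r}/2\hbar$. By Proposition 5, any relation verified on $\bigoplus_v\Lambda_v[\hbar^{-1}]$ holds on $\mathcal H$.

*Relations involving $h$.* By (5), adding a root $y$ to $V_j$ multiplies $h_i(u)$ by $(u-y-b_{ij}\hbar)/(u-y+b_{ij}\hbar)$. Clearing the denominator and comparing coefficients gives these relations.

*The commutator.* We have
$$(F_{j,s}g)(V+u)=\delta_{ij}u^sA_i(u|V)g(V)+\sum_{y\in V_j}y^sA_j(y|V-y)\,\zeta_{ji}(y-u)\,g(V-y+u).$$
Since $B_i(u|V)=B_i(u|V-y)\zeta_{ji}(y-u)$, the sum contributes exactly $F_{j,s}E_{i,r}g$ to $E_{i,r}F_{j,s}g$. Hence $[E_{i,r},F_{j,s}]=2\hbar\,\delta_{ij}h_{i,r+s}$.

*Relation (2) for $g=x^\pm$.* Let $t$ be the variable at $i$ minus the variable at $j$. The formulas for $F_iF_j$ and $F_jF_i$ differ only in the factors $\zeta_{ij}(t)$ and $\zeta_{ji}(-t)$, so (5) gives the relation for $x^-$. The formulas for $E_iE_j$ and $E_jE_i$ differ only in the inverses of these factors and in the order of expansion. The function $(t-b_{ij}\hbar)/\zeta_{ij}(t)=(t+b_{ij}\hbar)/\zeta_{ji}(-t)$ is a polynomial, so the order of expansion does not matter. This gives the relation for $x^+$.

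*Relation (3).* We argue as in Levendorskii [Lev], over $K=\operatorname{Frac}R$. If $\mathcal H_v\ne0$, then $X_v$ has a critical point, and Lemma 1(a) gives $v_i\le6\ell(w+\sum_{j\ne i}v_j)$. So each string $\bigoplus_{n\in\mathbb Z}\mathcal H_{v+ne_i}\otimes K$ is a finite-dimensional module over the $\mathfrak{sl}_2$ generated by $x^\pm_{i,0}$.

As a map between two strings, $x^\pm_{j,s}$ has weight $\pm c_{ij}$ and commutes with $x^\mp_{i,0}$. Therefore $(\operatorname{ad}x^\pm_{i,0})^{1-c_{ij}}x^\pm_{j,s}=0$.

Let $\beta$ be the linear map sending $t_1^{r_1}\cdots t_n^{r_n}$ to the iterated bracket in (3). We have shown $\beta(1)=0$. The power sum $\mathsf p_r=\sum_{y\in V_i}y^r$ satisfies $[\mathsf p_r,x^\pm_{l,s}]=\mp\delta_{il}x^\pm_{l,r+s}$. Thus $[\mathsf p_r,\beta(g)]=\mp\beta(g\sum_at_a^r)$, and $\beta$ kills all symmetric polynomials. This is (3).

Finally, $\mathcal H\otimes K$ is an integrable $\mathfrak g$-module in which $\mathcal H_v$ has weight $\lambda-\sum v_i\alpha_i$. Its set of weights is Weyl-invariant and bounded above, hence finite. Together with Proposition 5, this proves A(1). ∎

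Grade $\mathcal H_v$ by half the cohomological degree minus $n_v$, and give $\mathcal S$ the dual grading. Both $A_i$ and $B_i$ have degree $n_{v+e_i}-n_v$. So $x^\pm_{i,r}$ and $h_{i,r}$ have degree $r$, while $\hbar$ and the $z_k$ have degree $1$.

## 4. Generation by the vacuum

The key step is non-equivariant. It degenerates the diagonal, in the spirit of Bloch–Srinivas, while keeping the eigenvalues of the loops fixed.

**Proposition 7.** Let $v\ne0$ and $\gamma\in H^*_N(X_v)$. If $p_+^*\gamma=0$ in $H^*_N(P_{v-e_i,i})$ for all $i$ with $v_i>0$, then $\gamma=0$.

*Proof.* Let $s\in\mathbb C^*$ scale all arrows except the loops. On $Q$ this action extends to $s=0$. Let $\Gamma\subset\mathbb A^1\times X\times X$ be the closure of $\{(s,x,s\cdot x):s\ne0\}$, and let $\mathrm{pr}_1,\mathrm{pr}_2$ be its projections to $X$.

On $\Gamma$ we have $\pi(x_2)=s\cdot\pi(x_1)$. It follows that $(s,\mathrm{pr}_1):\Gamma\to\mathbb A^1\times X$ is proper and that $\mathrm{pr}_1^{-1}N=\mathrm{pr}_2^{-1}N$. We obtain a class
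$$(s,\mathrm{pr}_1)_*(\mathrm{pr}_2^*\gamma\cap[\Gamma])\in H^{BM}_*(\mathbb A^1\times N).$$
Its Gysin restrictions to $s=1$ and $s=0$ agree. Gysin restriction commutes with cap products and proper pushforward. Writing $\sum_Dm_D[D]$ for the divisor of $s$ on $\Gamma$, we get
$$\gamma\cap[X]=\sum_Dm_D\,\mathrm{pr}_{1*}(\mathrm{pr}_2^*\gamma\cap[D]). \tag{7}$$

Let $x\in\mathrm{pr}_2(D)$. Then $\pi(x)$ is the image of a representation in which only the loops are nonzero. Every invariant $a_k(\text{path})a_l^*$ therefore vanishes at $x$, and stability forces $a_k=0$. Also $(V,\epsilon,\xi)$ has the same semisimplification as a representation with $\xi=0$. So its composition factors are one-dimensional, and it has a one-dimensional subrepresentation. Thus $x\in p_+(P_{v-e_i,i})$ for some $i$.

These images are closed and $D$ is irreducible, so one $i$ works for all of $D$. Choose a closed subvariety $D'\subset D\times_XP_{v-e_i,i}$ that maps onto $D$ generically finitely. The pullback of $\gamma$ to $H^*_N(D')$ is zero by hypothesis. The projection formula gives $\deg(D'/D)\,(\mathrm{pr}_2^*\gamma\cap[D])=0$. So every term of (7) vanishes. ∎

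**Corollary 8.** $\mathcal S$ is spanned over $R$ by monomials in the $x^-_{i,r}$ applied to $\Omega$.

*Proof.* Let $v\ne0$, and let $\gamma$ be an element of the fibre $H^*_Z(X_v)$ at the origin that is killed by all $x^+_{i,r}$. In the notation of (6), $x^+_{i,r}$ is the map $\gamma\mapsto\pm d_i\gamma'$. This description is compatible with forgetting equivariance. Hence $p_{-*}(y^rp_+^*\gamma)=0$ in $H^*_{Z\times0}(X_{v-e_i}\times\mathbb A^1)$ for all $i$ and $r$.

By the projective bundle theorem with supports, $p_+^*\gamma=0$ in $H^*_Z(P_{v-e_i,i})$. By Proposition 7, $\gamma$ maps to zero in $H^*_N(X_v)$. By Proposition 5(a), $\gamma=0$.

Dually, the $v$-component of $\mathcal S(0)$ is spanned by the images of the $x^-_{i,r}$. The graded Nakayama lemma and induction on $v$ finish the proof. ∎

## 5. Identification of the fibres

We use three standard facts; see [CP1, Ch. 12] for (Y1) and (Y3), and [Kn, CP2] for (Y2).

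**(Y1)** $Y$ is a Hopf algebra with invertible antipode, and $Y/\hbar Y=U(\mathfrak g[t])$. The substitution $u\mapsto u-c$ defines an automorphism of $Y$ that reduces to $t\mapsto t+c$.

**(Y2)** Modulo terms whose second tensor factor has positive weight,
$$\Delta h_i(u)\equiv h_i(u)\otimes h_i(u),\qquad \Delta x_i^-(u)\equiv x_i^-(u)\otimes h_i(u)+1\otimes x_i^-(u).$$

**(Y3)** Let $\hbar\ne0$. Let $\Psi_{j,c}$ be the $I$-tuple whose $j$-th entry is $(u-c+d_j\hbar)/(u-c-d_j\hbar)$ and whose other entries are $1$. These tuples are multiplicatively independent. By Drinfeld's theorem, the highest weight of a finite-dimensional simple module is a monomial in them with nonnegative exponents.

**Lemma 9.** On any fibre $\mathcal S(\chi)$, the joint eigenvalues of $\Lambda_v$ are obtained by giving the Chern roots values with the following properties.

(a) If $v\ne0$, then for some $k$ the value $z_k+m_k\hbar$ occurs at the vertex $i_k$.

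(b) All values lie in $\Sigma=\bigcup_k(z_k-m_k\hbar+\mathbb Z_{>0}\hbar)$.

Moreover $x_i^-(u)$ acts on $\mathcal S(\chi)$ as a rational function with poles in $\Sigma$.

*Proof.* The sheaf $\varphi_f$ is supported on $\operatorname{Crit}f$, so $\Lambda_v$ acts on $\mathcal H_v$ through $H_T^*(\operatorname{Crit}f)$. By the localization theorem, its eigenvalues over $K$ are given by the weights of $V$ at $T$-fixed critical points. Since $\mathcal H_v$ is free, the eigenvalues on a fibre are specializations of these.

At such a point with $v\neq0$, some $a_k^*(1)$ is nonzero, and it has weight $z_k+m_k\hbar$. This gives (a).

A nonzero vector (4) has weight $z_k+(m_k-D)\hbar$, where $D$ is the total weight of the arrows $\epsilon,\xi$ occurring in it. By (1), a block $\epsilon_j^r\xi_{jl}$ with $r<|c_{jl}|$ has weight at most $|b_{jl}|-2d_j<d_l-d_j$. These bounds telescope to
$$D\le2d_{i_k}(\ell_k-1)+d_{i_k}-d_{j_n}<2m_k .$$
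This gives (b).

Let $c_i(u)=\prod_{y\in V_i}(u-y)$. The formula for $E_{i,r}$ gives $x_i^+(u)\,c_i(u)=c_i(u)\,x^+_{i,0}$ on $\mathcal H$. By (b), $c_i(u)$ is invertible on the fibre for $u\notin\Sigma$. Transposing proves the last claim. ∎

For $J\subset\{1,\dots,w\}$ let $\mathcal S^J$ be the module attached to the framings in $J$. For an ordered partition of $\{1,\dots,w\}$ into blocks, put $\mathcal T=\bigotimes_J\mathcal S^J$, with the tensor product over $\mathbb C[\hbar]$. This is an $R$-free $Y$-module. Let $\Omega_{\mathcal T}$ be the product of the vacua. A single block gives $\mathcal T=\mathcal S$.

**Lemma 10.** For generic $\chi$, the module $\mathcal T(\chi)$ is simple.

*Proof.* We use the right-negativity argument of Frenkel and Mukhin [FM]. By (Y2) and Lemma 9, each joint eigenvalue of the $h_j(u)$ is a product of two kinds of factors.

- Each framing $k$ contributes $\prod_{s=0}^{\ell_k-1}\Psi_{i_k,\,z_k+(m_k-(2s+1)d_{i_k})\hbar}$.
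- Each Chern root $y$ at a vertex $j$ contributes $\Psi_{j,y+d_j\hbar}^{-1}\Psi_{j,y-d_j\hbar}^{-1}$, times factors $\Psi_{l,y+s\hbar}$ with $l\sim j$, $s\in\mathbb Z$ and $s\le|b_{jl}|-d_l<d_j$.

For an eigenvalue outside the highest weight line, some $z_k+m_k\hbar$ occurs as a root. Among the roots $(j,y)$ with $y\in z_k+\mathbb Z\hbar$, choose one that maximizes $(y-z_k)/\hbar+d_j$. By genericity, no other framing contributes to this coset. So all positive factors in the coset have strictly smaller index, and $\Psi_{j,y+d_j\hbar}$ has negative exponent.

By (Y3), this eigenvalue is not the highest weight of a composition factor. The highest weight space is a line, so there is only one composition factor. ∎

In particular, for $w=1$ and $\hbar\ne0$ we have $\mathcal S(\chi)=W_{i_1,\ell_1}(z_1)$.

**Proof of Theorem A(3).** Generation is Corollary 8. At generic $\chi$, the modules $\mathcal S(\chi)$, $\mathcal T(\chi)$ and $\bigotimes_kW_{i_k,\ell_k}(z_k)$ are simple with the same highest weight, hence isomorphic. An element of a free $R$-module vanishes if it vanishes at all generic points. This gives the stated annihilator. ∎

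The same argument shows that $\Omega\mapsto\Omega_{\mathcal T}$ defines a $Y_R$-linear map $\mathcal S\to\mathcal T$ between free $R$-modules of equal rank. Therefore, for every $\chi$,
$$\text{if }\Omega_{\mathcal T}\text{ generates }\mathcal T(\chi),\text{ then }\mathcal S(\chi)\cong\mathcal T(\chi). \tag{8}$$

**Proof of Theorem B(1).** Cyclicity criteria of the kind we need are due to Chari [Ch] and, in terms of poles, to Gautam and Wendlandt [GW]. We give a direct argument.

Let $M$ be the fibre of $\mathcal S^{\{1,\dots,w-1\}}$. Write $(i,m,z)=(i_w,m_w,z_w)$, and let $\tau$ be the highest vector of $W=W_{i,\ell_w}(z)$. By (8) and induction on $w$, it suffices to show that $\Omega\otimes\tau$ generates $M\otimes W$. Let $D$ be the submodule it generates, and put $M'=\{\eta\in M:\eta\otimes\tau\in D\}$.

In $W$ we have
$$x_j^-(u)\tau=0\quad(j\ne i),\qquad (u-z-m\hbar)\,x_i^-(u)\tau=x^-_{i,0}\tau .$$
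Indeed, $W$ is simple, and in each case all the $x^+_{l,r}$ kill the difference of the two sides.

Let $\eta\in M'$. For $j\ne i$, (Y2) gives $x^-_{j,r}\eta\in M'$. For $j=i$ it gives
$$(u-z-m\hbar)\,x_i^-(u)(\eta\otimes\tau)=(u-z+m\hbar)\,x_i^-(u)\eta\otimes\tau+\eta\otimes x^-_{i,0}\tau .$$
Taking the coefficients of negative powers of $u$, we find
$$x_i^-(u)\eta\equiv\frac{x^-_{i,0}\eta}{u-z+m\hbar}\pmod{M'} .$$
By Lemma 9 and the chosen order, the left side has no pole at $u=z-m\hbar$. So both sides vanish modulo $M'$.

Thus $M'$ contains $\Omega$ and is stable under all $x^-_{j,r}$. By Corollary 8, $M'=M$. With $S$ the antipode, the identity $\eta\otimes a\tau=\sum a_{(2)}\big(S^{-1}(a_{(1)})\eta\otimes\tau\big)$ now gives $D=M\otimes W$. ∎

**Proof of Theorem B(2),(3).** Restrict $\mathcal S$ to the line $\{s\chi:s\in\mathbb C\}$. The result is a graded free $\mathbb C[s]$-module generated by $\Omega$ under $Y$ and $s$. It is therefore the Rees module of the filtered module $\mathcal S(\chi)$. Hence
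$$\mathcal S(0)\cong\operatorname{gr}\mathcal S(\chi)\qquad\text{for every }\chi. \tag{9}$$
In particular $\mathcal S^{\{k\}}(0)=\overline W_{i_k,\ell_k}$.

By Theorem A(3), translating all the $z_k$ by $c$ twists $\mathcal S$ by the automorphism in (Y1). Now let $\hbar=0$, and take the blocks $J_c=\{k:z_k=c\}$. Then
$$\mathcal T(\chi)=\bigotimes_c\mathcal S^{J_c}(0)[c].$$
Each $\mathcal S^{J_c}(0)$ is cyclic, graded and finite-dimensional, so it is killed by $t^n\mathfrak g[t]$ for large $n$. The map $\mathfrak g[t]\to\bigoplus_c\mathfrak g[t]/(t-c)^n$ is surjective, so $\Omega_{\mathcal T}$ generates $\mathcal T(\chi)$. By (8),
$$\mathcal S(\chi)\cong\bigotimes_c\mathcal S^{J_c}(0)[c]. \tag{10}$$

For pairwise distinct $z_k$, equations (9) and (10) identify $\mathcal S(0)$ with the fusion product. Its graded pieces are given by Proposition 5(b) and the grading defined in §3. This proves B(2). Substituting B(2) into (10) proves B(3). ∎

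## References

- [AK] E. Ardonne, R. Kedem, *Fusion products of Kirillov–Reshetikhin modules and fermionic multiplicity formulas*, J. Algebra 308 (2007).
- [BZ] D. Bykov, P. Zinn-Justin, *Higher spin $\mathfrak{sl}_2$ R-matrix from equivariant (co)homology*, arXiv:1904.11107.
- [Cao] Y. Cao, *Injectivity of specialization maps in critical cohomology*, arXiv:2610.11565.
- [COZZ1] Y. Cao, A. Okounkov, Y. Zhou, Z. Zhou, *Stable envelopes for critical loci*, arXiv:2512.23929.
- [COZZ2] Y. Cao, A. Okounkov, Y. Zhou, Z. Zhou, *Shifted quantum groups via critical stable envelopes*, arXiv:2601.01518.
- [Ch] V. Chari, *Braid group actions and tensor products*, IMRN (2002).
- [CP1] V. Chari, A. Pressley, *A Guide to Quantum Groups*, Cambridge, 1994.
- [CP2] V. Chari, A. Pressley, *Yangians: their representations and characters*, Acta Appl. Math. 44 (1996).
- [Dav] B. Davison, *Purity of critical cohomology and Kac's conjecture*, arXiv:1311.6989.
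- [DK] P. Di Francesco, R. Kedem, *Proof of the combinatorial Kirillov–Reshetikhin conjecture*, IMRN (2008).
- [FL] B. Feigin, S. Loktev, *On generalized Kostka polynomials and the quantum Verlinde rule*, AMS Transl. Ser. 2, 194 (1999).
- [FM] E. Frenkel, E. Mukhin, *Combinatorics of q-characters of finite-dimensional representations of quantum affine algebras*, Comm. Math. Phys. 216 (2001).
- [Ful] W. Fulton, *Intersection Theory*, Springer.
- [GW] S. Gautam, C. Wendlandt, *Poles of finite-dimensional representations of Yangians*, arXiv:2009.06427.
- [Hau] T. Hausel, *Kac's conjecture from Nakajima quiver varieties*, Invent. Math. 181 (2010).
- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer.
- [Kn] H. Knight, *Spectra of tensor products of finite-dimensional representations of Yangians*, J. Algebra 174 (1995).
- [KN] R. Kodera, K. Naoi, *Loewy series of Weyl modules and the Poincaré polynomials of quiver varieties*, arXiv:1103.4207.
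- [Lev] S. Levendorskii, *On generators and defining relations of Yangians*, J. Geom. Phys. 12 (1993).
- [Moz] S. Mozgovoy, *Fermionic forms and quiver varieties*, arXiv:math/0610084.
- [Nak] H. Nakajima, *Quiver varieties and finite dimensional representations of quantum affine algebras*, J. Amer. Math. Soc. 14 (2001).
- [Na1] K. Naoi, *Tensor products of Kirillov–Reshetikhin modules and fusion products*, IMRN (2017).
- [Na2] K. Naoi, *Critical K-theory, snake modules, and minimal affinizations*, arXiv:2612.05138.
- [Sh] N. Shimomura, *A theorem on the fixed point set of a unipotent transformation on the flag manifold*, J. Math. Soc. Japan 32 (1980).
- [Var] M. Varagnolo, *Quiver varieties and Yangians*, Lett. Math. Phys. 53 (2000).
- [VV] M. Varagnolo, E. Vasserot, *Non-symmetric quantum loop groups and K-theory*, arXiv:2308.01809.
- [YZ] Y. Yang, P. Zinn-Justin, *Higher spin representations of the Yangian of $\mathfrak{sl}_2$ and R-matrices*, arXiv:2403.17433.
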